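\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rough invariant Lagrangian tori that are not graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multidimensional Birkhoff theorem, by which an exact
Lagrangian submanifold invariant under a Tonelli flow is a graph, is false
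for Lipschitz submanifolds. For every $n\ge4$ we construct a smooth
time-periodic Tonelli Hamiltonian on $T^*\T^n$ with an invariant exact
Lagrangian torus which is bi-Lipschitz embedded, homotopic to the zero
section and smooth outside one point, but is not a graph. For $n\ge5$ there
are autonomous examples, smooth outside one periodic orbit. If exactness is
understood through the Young integral, there are H\"older examples already
for $n=3$. The main step is the construction of a Tonelli Hamiltonian whose
period map is the identity on a neighborhood of a section of the cotangent
bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An embedding $\iota=(q,p)\colon\T^n\to T^*\T^n$ is exact Lagrangian if
\begin{equation}\label{eq:intro}
p_1\,dq_1+\ldots+p_n\,dq_n=df
\end{equation}
for some function $f$. This condition makes sense for maps that are far from
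smooth. It can be read almost everywhere if $\iota$ is Lipschitz, and as an
identity between Young integrals if $\iota$ is H\"older continuous with
exponent larger than $1/2$. Low regularity is natural for tori that are
invariant under a Hamiltonian flow, since the separatrix of a pendulum already
has a corner. When the Hamiltonian is Tonelli, i.e.\ strictly convex and
superlinear in the momenta, one expects an invariant torus
satisfying~\eqref{eq:intro} to be a Lipschitz graph over the base. Statements
of this kind are called \emph{Birkhoff theorems}. Their conclusion belongs to
the Lipschitz category, and the problem studied here is whether their
hypotheses can be placed in the same category.

\subsection*{Known results}

\subsubsection*{Curves}
Birkhoff~\cite{birkhoff} proved that an essential invariant curve of an
area-preserving twist map of the annulus is a Lipschitz graph, see
also~\cite{herman83}. No regularity is required of the curve.

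\subsubsection*{Differentiable submanifolds}
In higher dimensions, Herman~\cite{herman89} obtained Lipschitz bounds for
invariant Lagrangian graphs. Bialy and Polterovich~\cite{bp} proved the graph
property for smooth Lagrangian tori under a recurrence assumption on the
dynamics. Arnaud~\cite{arnaud} showed that a submanifold which is
Hamiltonian isotopic to the zero section and invariant under an autonomous
Tonelli flow is a graph. Another proof is due to Bernard and Oliveira dos
Santos~\cite{bs}, and the time-periodic case to Arnaud and
Venturelli~\cite{av}. These three papers use a \emph{graph selector}, that is,
a Lipschitz function on the base whose differential lies almost everywhere in
the submanifold, see~\cite{pps}.

\subsubsection*{Lipschitz submanifolds}
The closest earlier result is due to Amorim, Oh and Oliveira dos
Santos~\cite{aos}. They extended Arnaud's theorem to all closed exact
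Lagrangian submanifolds, and further to the Lipschitz ones that can be
suitably approximated by smooth exact Lagrangian embeddings. The approximation
is what provides a selector. Two questions remain: whether such an
approximation always exists, and whether the Birkhoff theorem holds without
it. A negative answer to the first is to be expected from the work of
Eliashberg and Murphy~\cite{em}, who discovered that Lagrangian embeddings
with a conical point are flexible. This does not answer the second, because
invariance under a Tonelli flow is a strong additional constraint. As far as
we know, the second question has remained open.

\subsection*{Failure of the Birkhoff theorem for rough tori}

\subsubsection*{Lipschitz tori}
We answer it in the negative. For $n\ge4$ there is a time-periodic Tonelli
Hamiltonian on $T^*\T^n$ with an invariant bi-Lipschitz exact Lagrangian torus
that is homotopic to the zero section, has a single singular point, and is not
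a graph (Theorem~\ref{thm:main}). With one more degree of freedom the
Hamiltonian can be taken autonomous (Corollary~\ref{cor:autonomous}). In
particular the approximation hypothesis in~\cite{aos} cannot be removed.

\subsubsection*{A tube of periodic orbits}
The new ingredient is dynamical. For $n\ge3$ we construct a Tonelli
Hamiltonian whose period map is the identity on a neighborhood of the graph of
\[
A=\cos q_3\,dq_1+\sin q_3\,dq_2
\]
(Theorem~\ref{thm:tube}). Since $dA\neq0$, two of the components of $p-A(q)$
rotate as in a magnetic field. In the remaining directions convexity produces
a shear. We cancel this shear by coupling these directions to the rotation
at frequencies below resonance. Every subset of the resulting tube is
invariant, so it only remains to find an exact Lagrangian torus in it. The tube
contains no smooth one. We obtain a Lipschitz one as an application of the
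theorem of Eliashberg and Murphy.

\subsubsection*{H\"older tori}
If H\"older regularity with an exponent $\alpha\in(1/2,4/7)$ is accepted, the
torus can be written down by an elementary iteration. This gives
counterexamples for all $n\ge3$, independently of~\cite{em}. The iteration is
of the type introduced by Nash~\cite{nash}. Flexibility of H\"older solutions
of Pfaff equations above the exponent $1/2$ was discovered by Wenger and
Young~\cite{wy}, see also~\cite{schikorra}. We do not try to optimize the
exponent.

\subsubsection*{Problems in low dimensions}
We do not decide the Lipschitz problem for time-periodic Hamiltonians with
$n=2,3$, nor for autonomous ones with $n\le4$. For $n=3$ the theorem
from~\cite{em} that we use has an additional assumption on the Gromov width,
which fails in a bounded tube. For $n=2$ our construction of the tube breaks
down, because every exact two-form on $\T^2$ vanishes somewhere.

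\subsection*{Structure of the paper}
Section~\ref{sec:tori} contains the definitions and the elementary properties
of the tube. In Section~\ref{sec:main} we state the three constructions and
deduce the counterexamples from them. The Hamiltonian is built in
Section~\ref{sec:tube}. The Lipschitz and H\"older tori are constructed in
Appendices~\ref{app:lip} and~\ref{app:holder} respectively.

\section{Rough Lagrangian tori}\label{sec:tori}

We write $\T^n=\R^n/2\pi\Z^n$ and $T^*\T^n=\T^n\times\R^n$, with coordinates
$(q,p)$, the flat metric and the Liouville form $\lambda=\sum_jp_j\,dq_j$.
Smooth means $C^\infty$. A subset of $T^*\T^n$ is a \emph{graph} if it meets
every fiber in exactly one point.

\subsection{Hamiltonians}
The flow $\phi_t$ of a Hamiltonian $H_t(q,p)$ is defined by
$\dot q=\partial_pH_t$, $\dot p=-\partial_qH_t$ and $\phi_0=\mathrm{id}$.
Thus a function $F(q,p)$ evolves by $\dot F=\{F,H_t\}$, where
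$\{F,G\}=\partial_qF\cdot\partial_pG-\partial_pF\cdot\partial_qG$.

\begin{definition}[Tonelli Hamiltonians]
A smooth function $H\colon\T^1\times T^*\T^n\to\R$ is \emph{Tonelli} if
$\partial_p^2H$ is everywhere positive definite, $H/|p|\to+\infty$ uniformly
as $|p|\to\infty$, and its flow is complete. The \emph{period map} of $H$ is
$\phi_{2\pi}$.
\end{definition}

\subsection{Exactness}
We use two facts from~\cite{young}. If $\alpha>1/2$ and
$u,v\in C^\alpha([0,1])$, then the Riemann--Stieltjes sums for $\int u\,dv$
converge. If $u_k\to u$ and $v_k\to v$ uniformly, with bounded $C^\alpha$
norms, then $\int u_k\,dv_k\to\int u\,dv$.

\begin{definition}[exact Lagrangian tori]\label{def:exact}
Let $\iota=(q,p)\colon\T^n\to T^*\T^n$ be injective and either Lipschitz or of
class $C^\alpha$ with $\alpha>1/2$. We call $\iota$, and also its image,
\emph{exact Lagrangian} if there is a continuous $f\colon\T^n\to\R$ such that,
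after lifting to the universal covers,
\[
\sum_{j=1}^n\int_{[x,x']}p_j\,dq_j=f(x')-f(x)
\quad\text{for every segment }[x,x']\subset\R^n.
\]
\end{definition}

\begin{example}\label{ex:point}
Let $n\ge2$, and let $\iota$ be injective, Lipschitz, and smooth outside a
point $x_0$, with $\iota^*\lambda=df$ on $\T^n\setminus\{x_0\}$. Then $df$ is
bounded, so $f$ has a Lipschitz extension to $\T^n$. Splitting segments at the
lifts of $x_0$, we see that $\iota$ is exact Lagrangian.
\end{example}

\subsection{The tube}
From now on $n\ge3$. With $A=\cos q_3\,dq_1+\sin q_3\,dq_2$ and $0<\rho<1$,
we put
\[
K:=\{p=A(q)\},\qquad U_\rho:=\{|p-A(q)|<\rho\}.
\]

\begin{lemma}[no exact graphs in the tube]\label{lem:nograph}
The following assertions hold.
\begin{enumerate}[(i)]
\item There is no Lipschitz $u\colon\T^n\to\R$ with $(q,du(q))\in U_\rho$ for
almost every $q$.
\item If $\iota\colon\T^n\to U_\rho$ is as in Example~\ref{ex:point} and is
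homotopic to the zero section, then its image is not a graph.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit vector field $Y=\cos q_3\,\partial_{q_1}+\sin q_3\,\partial_{q_2}$ is
divergence free, and $p(Y)\ge1-\rho>0$ on $U_\rho$. Since
$\int_{\T^n}du(Y)\,dq=0$ for every Lipschitz $u$, (i) follows.

For (ii), let $\beta$ be the contraction of $dq_1\wedge\ldots\wedge dq_n$ with
$Y$, which is a closed form. Suppose that the image of $\iota$ is the graph of
a one-form $\sigma$. The image is compact, so $\sigma$ is continuous. The base
component $\kappa\colon\T^n\to\T^n$ of $\iota$ is Lipschitz and has degree one,
and $\kappa^*\sigma=\iota^*\lambda=df$ outside $x_0$. The degree formula gives
\[
0<\int_{\T^n}\sigma(Y)\,dq=\int_{\T^n}\sigma\wedge\beta
=\int_{\T^n}df\wedge\kappa^*\beta .
\]
The last integral is zero by the Stokes theorem on the complement of a
shrinking ball around $x_0$, because $f\,\kappa^*\beta$ is bounded. This is a
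contradiction.
\end{proof}

\begin{remark}[no smooth approximation]\label{rem:noapprox}
Every closed, smooth, embedded exact Lagrangian submanifold of $T^*\T^n$ meets
the zero section~\cite{gromov85}. Hence $U_\rho$ contains none, and no compact
subset of $U_\rho$ is a Hausdorff limit of such submanifolds.
\end{remark}

\section{Invariant tori}\label{sec:main}

\subsection{Three constructions}
The first statement is proved in Section~\ref{sec:tube}, and the other two in
the appendices.

\begin{theorem}[periodic tube]\label{thm:tube}
For every $n\ge3$ there are a Tonelli Hamiltonian $H$ on $T^*\T^n$ and
$\rho\in(0,1)$ such that the period map of $H$ is the identity on $U_\rho$.
Moreover, $H_t$ and $dH_t$ vanish at all points of $K$ for every $t$.
\end{theorem}

\begin{proposition}[Lipschitz tori]\label{prop:lip}
Let $n\ge4$ and $\rho\in(0,1)$. There is a bi-Lipschitz embedding
$\iota\colon\T^n\to U_\rho$, homotopic in $T^*\T^n$ to the zero section, which
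is smooth outside a point $x_0$ and such that $\iota^*\lambda$ is exact on
$\T^n\setminus\{x_0\}$.
\end{proposition}

\begin{proposition}[H\"older tori]\label{prop:holder}
Let $n\ge3$, $\rho\in(0,1)$ and $\alpha\in(1/2,4/7)$. There is an exact
Lagrangian embedding $\iota\colon\T^n\to U_\rho$ of class $C^\alpha$, with
Lipschitz inverse, which is isotopic to the zero section through $C^\alpha$
embeddings into $T^*\T^n$ and whose image is not a graph.
\end{proposition}

\subsection{Counterexamples}

\begin{theorem}[time-periodic case]\label{thm:main}
For every $n\ge3$ there is a Tonelli Hamiltonian on $T^*\T^n$ whose period map
has the following properties.
\begin{enumerate}[(i)]
\item If $n\ge4$, it fixes pointwise a bi-Lipschitz embedded exact Lagrangian
torus $L$ which is homotopic to the zero section, is smooth outside one point,
and is not a graph.
\item For every $\alpha\in(1/2,4/7)$, it fixes pointwise an exact Lagrangian
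torus of class $C^\alpha$ which is isotopic to the zero section and is not a
graph.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $H$ and $\rho$ from Theorem~\ref{thm:tube}. Assertion (i) follows from
Proposition~\ref{prop:lip}, Example~\ref{ex:point} and
Lemma~\ref{lem:nograph}(ii). Assertion (ii) follows from
Proposition~\ref{prop:holder}.
\end{proof}

\begin{remark}[selectors]
By Lemma~\ref{lem:nograph}(i) these tori have no graph selector. Since
$U_\rho$ is fiberwise convex, this remains true if the differential of the
selector is only required to lie in the fiberwise convex hull of the torus. By
Remark~\ref{rem:noapprox} they are not limits of smooth exact Lagrangian
submanifolds.
\end{remark}

\begin{corollary}[autonomous case]\label{cor:autonomous}
For every $d\ge5$ there are an autonomous Tonelli Hamiltonian on $T^*\T^d$ and
a bi-Lipschitz embedded exact Lagrangian torus, invariant under its flow, which
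is homotopic to the zero section, is smooth outside one periodic orbit, and is
not a graph.
\end{corollary}

\begin{proof}
Let $n=d-1$. Take $H$ and $\rho$ from Theorem~\ref{thm:tube} and $\iota$ from
Proposition~\ref{prop:lip}. Write $T^*\T^d=T^*\T^1\times T^*\T^n$, with
coordinates $(t,s)$ on the first factor and Liouville form
$\hat\lambda=s\,dt+\lambda$. Since $\phi_{t+2\pi}=\phi_t$ on $U_\rho$, the
formula
\[
\Sigma(t,z):=\bigl(t,\,-H_t(\phi_t(z)),\,\phi_t(z)\bigr)
\]
defines a smooth embedding of $\T^1\times U_\rho$. Thus
$\hat\iota(t,x):=\Sigma(t,\iota(x))$ is a bi-Lipschitz embedding of $\T^d$,
smooth outside $\T^1\times\{x_0\}$. Its image $\hat L$ is not a graph, as one
sees at $t=0$. The tube $U_\rho$ deformation retracts onto $K$, and
$\Sigma(t,z)=(t,0,z)$ for $z\in K$. Hence $\hat\iota$ is homotopic to the zero
section.

For $t\in\R$ let $W(t,z)$ be the integral of $p\cdot\dot q-H$ along the orbit
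of $z$ from time $0$ to time $t$. The first variation formula for the action
reads
\[
\Sigma^*\hat\lambda=\lambda+dW\quad\text{on }\R\times U_\rho .
\]
Restricting it to $t=2\pi$, we find that $W(2\pi,\cdot)$ is constant on
$U_\rho$. It vanishes on $K$, so $W$ is $2\pi$-periodic in $t$. If
$\iota^*\lambda=df$, then $f(x)+W(t,\iota(x))$ is a primitive for $\hat\iota$
in the sense of Definition~\ref{def:exact}.

Finally, choose a smooth convex $\chi\colon\R\to[0,\infty)$ which vanishes on a
neighborhood of the range of $s$ on $\hat L$ and satisfies $\chi(s)\ge s^2-C$.
Put
\[
G:=s+H_t(q,p),\qquad \hat H:=e^G+\chi(s).
\]
The Hessian of $e^G$ in the variables $(s,p)$ is the quadratic form
\[
(\dot s,\dot p)\mapsto
e^G\bigl((\dot s+\partial_pH\cdot\dot p)^2+\partial_p^2H(\dot p,\dot p)\bigr),
\]
which is positive definite. Moreover $\hat H\ge s+H+s^2-C$, so $\hat H$ is
superlinear. Its levels are compact, and therefore it is Tonelli. On $\hat L$
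we have $G=0$ and $d\hat H=dG$. The flow of $G$ moves $\Sigma(t,z)$ to
$\Sigma(t+\tau,z)$ in time $\tau$, so $\hat L$ is a union of periodic orbits of
$\hat H$.
\end{proof}

\section{A tube of periodic orbits}\label{sec:tube}

We prove Theorem~\ref{thm:tube}. First we give an explicit Hamiltonian,
quadratic in the momenta, whose period map agrees with the identity to first
order along $K$. Then we remove the error by a perturbation that is too small
to destroy convexity.

\subsection{The quadratic model}
Consider the functions
\begin{gather*}
u:=-p_1\sin q_3+p_2\cos q_3,\qquad v:=p_3,\\
\eta_1:=p_1\cos q_3+p_2\sin q_3-1,\qquad
\eta_k:=p_{k+2}\quad(2\le k\le n-2).
\end{gather*}
They are the components of $p-A(q)$ in an orthonormal frame. We write
$y=(u,v,\eta_1,\ldots,\eta_{n-2})$, so that $K=\{y=0\}$ and
$U_\rho=\{|y|<\rho\}$. Up to the order of the arguments, the only nonzero
Poisson brackets among these functions are
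\begin{equation}\label{eq:brackets}
\{u,v\}=-1-\eta_1,\qquad\{\eta_1,v\}=u.
\end{equation}
Let $m:=n-1$ and define
\begin{equation}\label{eq:model}
H^0_t:=\frac m2\,|w|^2+\frac12\sum_{k=1}^{n-2}\frac{mk}{m-k}\,\eta_k^2,
\qquad
w:=u+iv+\sum_{k=1}^{n-2}\eta_ke^{ikt}.
\end{equation}
This is a positive definite quadratic form in $y$ with coefficients periodic
in $t$. In particular $|\partial_tH^0|\le CH^0$, so that $H^0$ grows at most
exponentially along orbits and its flow $\phi^0_t$ is complete. Hence $H^0$ is
Tonelli. Every point of $K$ is a rest point.

\begin{lemma}[cancellation of the shear]\label{lem:linear}
For every $z\in K$, the differential of $\phi^0_{2\pi}$ at $z$ is the identity.
\end{lemma}

\begin{proof}
Let $X_a$ be the Hamiltonian vector field of the $a$-th component $y_a$ of $y$.
The vector field of $H^0_t$ is $\sum_a(\partial H^0_t/\partial y_a)X_a$, and the
coefficients in this sum are linear in $y$. The linearized equation at $z$ is
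therefore
\begin{equation}\label{eq:linearized}
\dot\xi=\sum_a\frac{\partial H^0_t}{\partial y_a}\bigl(dy(\xi)\bigr)\,X_a(z).
\end{equation}
The vectors $X_a(z)$ do not depend on time. So it suffices to show that, along
every solution, each coefficient in~\eqref{eq:linearized} has zero mean over
$[0,2\pi]$.

For the rest of the proof we denote the components of $dy(\xi(t))$ again by
$u,v,\eta_k$, and define $w$ from them as in~\eqref{eq:model}. The coefficients
are given by
\begin{equation}\label{eq:coeff}
\partial_uH^0+i\,\partial_vH^0=mw,\qquad
\partial_{\eta_k}H^0=m\operatorname{Re}(we^{-ikt})+\frac{mk}{m-k}\,\eta_k .
\end{equation}
We apply $dy$ to~\eqref{eq:linearized} and use~\eqref{eq:brackets} at the point
$z$. This gives
\[
\dot u=-\partial_vH^0,\qquad\dot v=\partial_uH^0,\qquad\dot\eta_k=0 .
\]
Hence $\dot w=imw+\sum_kik\,\eta_ke^{ikt}$, and
\[
w(t)=c\,e^{imt}-\sum_{k=1}^{n-2}\frac{k}{m-k}\,\eta_ke^{ikt}
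\]
for some $c\in\C$. The frequencies $1,\ldots,n-2,m$ are distinct and nonzero.
Thus $w$ has mean zero and $we^{-ikt}$ has mean $-k\eta_k/(m-k)$. By
\eqref{eq:coeff}, all the coefficients have mean zero.
\end{proof}

\subsection{Removing the higher order terms}

\begin{lemma}\label{lem:correction}
Let $\psi$ be a symplectic diffeomorphism of $T^*\T^n$ such that $\psi(z)=z$
and $D\psi(z)=\mathrm{id}$ for all $z\in K$. There are smooth Hamiltonians
$G^\eps_t$, for $t\in[0,2\pi]$ and small $\eps>0$, with the following
properties.
\begin{enumerate}[(i)]
\item $G^\eps_t$ is supported in $U_{2\eps}$, is $O(|y|^3)$, and is zero for $t$
near $0$ and $2\pi$.
\item $\|G^\eps_t\|_{C^2}\le C\eps$, with $C$ independent of $t$ and $\eps$.
\item The time $2\pi$ map of $G^\eps$ equals $\psi$ on a neighborhood of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi(q,p)=(Q,P)$. Near $K$ we regard $Q-q$ as a small vector in $\R^n$.
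The map $(q,p)\mapsto(q,P)$ agrees with the identity to first order along $K$,
so $(q,P)$ are coordinates on a neighborhood of $K$. The form
\[
\mu:=(p-P)\cdot dq+(Q-q)\cdot dP
\]
is closed because $\psi$ is symplectic, and its coefficients are $O(|y|^2)$. On
a tubular neighborhood of $K$ we thus have $\mu=dS$, with $S=S(q,P)$ vanishing
on $K$ together with its derivatives of order at most two.

For $\tau\in[0,1]$ the relations
\[
p=P+\tau\,\partial_qS(q,P),\qquad Q=q+\tau\,\partial_PS(q,P)
\]
define symplectic maps $\psi_\tau\colon(q,p)\mapsto(Q,P)$ on a common
neighborhood of $K$. They fix $K$ pointwise, with $\psi_0=\mathrm{id}$ and
$\psi_1=\psi$. By the Hamilton--Jacobi formula this isotopy is generated by
$G_\tau(Q,P):=S(q,P)$, which is smooth and $O(|y|^3)$.

Choose a smooth $\tau\colon[0,2\pi]\to[0,1]$ equal to $0$ near $0$ and to $1$
near $2\pi$. Choose also a smooth function $\vartheta$ on $[0,\infty)$, equal to
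$1$ on $[0,1]$ and supported in $[0,2)$. Put
\[
G^\eps_t:=\tau'(t)\,\vartheta(|y|/\eps)\,G_{\tau(t)} .
\]
Property (i) is clear. For $j\le2$, the derivatives of order $j$ of $G_\tau$ are
$O(\eps^{3-j})$ on $U_{2\eps}$ and those of the cutoff are $O(\eps^{-j})$. This
gives (ii). If $z$ is close enough to $K$, then $\psi_\tau(z)\in U_\eps$ for all
$\tau$, so that $t\mapsto\psi_{\tau(t)}(z)$ is an orbit of $G^\eps$. This gives
(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
By Lemma~\ref{lem:linear} we may apply Lemma~\ref{lem:correction} to
$\psi=(\phi^0_{2\pi})^{-1}$. Define
\[
H_t:=H^0_t+G^\eps_t\circ(\phi^0_t)^{-1},\qquad t\in[0,2\pi].
\]
The second summand vanishes for $t$ near $0$ and $2\pi$, so $H$ extends to a
smooth periodic Hamiltonian. This summand is supported in a fixed compact set
and has $C^2$ norm $O(\eps)$ in $(q,p)$. Since $\partial^2_pH^0$ is uniformly
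positive definite, $H$ is Tonelli for small $\eps$. Both summands vanish on $K$
together with their differentials.

If $\chi_t$ is the flow of $G^\eps$, then the flow of $H$ is
$\phi^0_t\circ\chi_t$ for $t\in[0,2\pi]$. Hence the period map of $H$ equals
$\phi^0_{2\pi}\circ\psi=\mathrm{id}$ on a neighborhood of $K$. This neighborhood
contains $U_\rho$ for some $\rho>0$.
\end{proof}

\appendix

\section{Construction of Lipschitz tori}\label{app:lip}

We prove Proposition~\ref{prop:lip}. The argument follows the construction of
Lagrangian embeddings with a conical point in~\cite[Section~6]{em}, see
also~\cite{eems}. We only have to localize it, since $U_\rho$ is not simply
connected.

\subsection{Results used}
Let $V$ be an oriented $n$-manifold and $X$ a symplectic $2n$-manifold. A
continuous proper map $F\colon V\to X$ is a \emph{Lagrangian immersion with a
conical point} $x_0$ if it is a smooth Lagrangian immersion on
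$V\setminus\{x_0\}$, if $F^{-1}(F(x_0))=\{x_0\}$, and if near $x_0$
\begin{equation}\label{eq:cone}
F(x)=|x|\,\ell(x/|x|)
\end{equation}
in a chart centered at $x_0$ and a Darboux chart centered at $F(x_0)$. Here
$\ell\colon S^{n-1}\to S^{2n-1}$ is a Legendrian embedding, called the
\emph{link}. If the self-intersections of $F$ are finitely many transverse
double points, $I(F)$ denotes their algebraic number, taken modulo $2$ when $n$
is odd. It is invariant under regular homotopies with compact support in
$V\setminus\{x_0\}$ and values in $X\setminus\{F(x_0)\}$.

We use three known results. The definition of a \emph{loose} Legendrian
embedding~\cite{murphy} is not needed, as looseness enters only through (R2) and
(R3).

\begin{enumerate}[(R1)]
\item (Gromov~\cite[3.4.3]{gromov86}, see also~\cite[Chapter~16]{emi}.) Let $h$
be a continuous map from a closed $n$-manifold to a contact manifold of
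dimension $2n+1$. Suppose that $h$ is covered by a bundle monomorphism taking
tangent spaces to Lagrangian subspaces of the contact hyperplanes. Then $h$ is
a uniform limit of Legendrian immersions.
\item (Stabilization, \cite[Sections~7.4 and~7.7]{ce}, \cite[Section~2]{em}.)
Let $n\ge3$ and $k\in\Z$. The standard Legendrian sphere
$S^{n-1}\subset S^{2n-1}$ can be joined to a loose Legendrian embedding by a
family of Legendrian immersions $\ell_s$ whose trace
$(s,\theta)\mapsto(s,\ell_s(\theta))$ has self-intersection index $k$ (modulo
$2$ if $n$ is odd).
\item (Eliashberg--Murphy, \cite[Theorem~2.2]{em}, applied in the complement of
the vertex as in \cite[Section~6]{em}.) Let $n\ge4$, let $X$ be simply connected
and $V$ connected. Let $F\colon V\to X$ be a Lagrangian immersion with a conical
point $x_0$ and finitely many transverse double points. If the link is loose
and $I(F)=0$, then there is an injective Lagrangian immersion $V\to X$ with the
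conical point $x_0$ which coincides with $F$ outside a compact subset of
$V\setminus\{x_0\}$.
\end{enumerate}

\subsection{Creating a conical point}
The following lemma is implicit in~\cite{em,eems}. We include its deduction
from (R2).

\begin{lemma}\label{lem:model}
Let $n\ge3$ and $k\in\Z$. There is a Lagrangian immersion $F\colon\R^n\to\C^n$
with a conical point at $0$, a loose link and finitely many transverse double
points, which is the standard inclusion outside a compact set and has $I(F)=k$.
\end{lemma}

\begin{proof}
Take the family from (R2), parametrized so that $\ell_s$ is standard for
$s\ge0$ and is a fixed loose embedding for $s\le-1$. Choose the integer in (R2)
so that, for $T\ge1$, the immersion
\[
F_T(x):=|x|\,\ell_{s(x)}(x/|x|),\qquad s(x):=T^{-1}\log|x|,
\]
of $\R^n\setminus\{0\}$ into $\C^n\setminus\{0\}$ has index $k$. Let $\lambda_0$
be the radial primitive of the symplectic form of $\C^n$. Since each $\ell_s$
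is Legendrian,
\[
\beta:=F_T^*\lambda_0=T^{-1}h_{s(x)}(x/|x|)\,|x|\,d|x|,
\qquad h_s:=\lambda_0(\partial_s\ell_s).
\]
Thus $\beta$ has compact support in $\R^n\setminus\{0\}$, with
$|\beta|\le C|x|/T$ and $|d\beta|\le C/T$.

For some $c>0$ independent of $T$, the normal exponential map of $F_T$ immerses
the normal disc bundle $N$ of radius $c|x|$ into $\C^n\setminus\{0\}$. Let
$\omega_0$ be the pulled back symplectic form on $N$, and let $\tilde\beta$ be
the pull-back of $\beta$ under the bundle projection. For large $T$ the forms
$\omega_\tau:=\omega_0-\tau\,d\tilde\beta$, $\tau\in[0,1]$, are symplectic, and
the zero section is Lagrangian for $\omega_1$. The Moser vector field $Z_\tau$,
defined by $\omega_\tau(Z_\tau,\cdot)=\tilde\beta$, has length at most $C|x|/T$
and vanishes where $\tilde\beta$ does. Hence for large $T$ the zero section can
be transported by $Z_\tau$ from $\tau=1$ to $\tau=0$ without leaving $N$, and the
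result is Lagrangian for $\omega_0$.

This gives a compactly supported regular homotopy from $F_T$ to a Lagrangian
immersion, which therefore has index $k$. Its self-intersections lie in a
compact subset of $\C^n\setminus\{0\}$. A small compactly supported Lagrangian
perturbation turns them into transverse double points.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lip}}

\emph{Step 1: an exact immersion.}
Give $T^*\T^n\times\R$ the contact form $dz-\lambda$. The map
$x\mapsto(x,A(x),0)$ is covered by the monomorphism
$\partial_{x_j}\mapsto\partial_{q_j}+p_j\partial_z$, which satisfies the
assumption of (R1). Approximating by a Legendrian immersion and forgetting $z$,
we obtain a smooth immersion $g\colon\T^n\to U_\rho$ such that $g^*\lambda$ is
exact and $g$ is homotopic in $U_\rho$ to the section $A$. In particular $g$
induces an isomorphism of fundamental groups. After a small exact perturbation,
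its self-intersections are finitely many transverse double points
$g(x_i)=g(x_i')$.

\emph{Step 2: a simply connected set containing the double points.}
Fix a point $x_0$ different from all $x_i,x_i'$. Join it to each of these points
by an arc, so that the arcs are embedded and meet only at $x_0$. Since $g$ is
surjective on fundamental groups, the homotopy classes of the arcs can be chosen
so that, for each $i$, the images of the arcs to $x_i$ and $x_i'$ form a circle
which is contractible in $U_\rho$. Let $\Gamma\subset\T^n$ be the tree formed by
all the arcs and $x_0$.

We have $2+n<2n$ and $4<2n$. By general position, these circles bound embedded
discs in $U_\rho$ whose interiors are disjoint from each other and from
$g(\T^n)$. The union $D$ of the discs and $g(x_0)$ is contractible, and
$g^{-1}(D)=\Gamma$. Triangulate so that $g$ is simplicial and $D$ is a
subcomplex, and let $X\subset U_\rho$ be the open second derived neighborhood
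of $D$. Then $X$ is contractible and contains all the double points. The set
$V:=g^{-1}(X)$ is an open regular neighborhood of $\Gamma$, hence connected, and
$g\colon V\to X$ is proper.

\emph{Step 3: removing the double points.}
Choose a small Darboux ball $B\subset X$ centered at $g(x_0)$, and coordinates
on $g^{-1}(B)$, in which $g$ is the inclusion of $\R^n\cap B$. Let $F$ be given
by Lemma~\ref{lem:model} with $k=-I(g)$. For small $r>0$, replace $g$ on
$g^{-1}(B)$ by $x\mapsto rF(x/r)$. The new map $V\to X$ satisfies the
assumptions of (R3). We obtain an injective Lagrangian immersion
$\iota\colon V\to X$ with the conical point $x_0$, equal to $g$ outside a compact
subset of $V$. Extend it by $g$ to $\T^n$. On $\T^n\setminus V$ the map $g$ is
injective and takes values outside $X$, so $\iota\colon\T^n\to U_\rho$ is
injective.

\emph{Step 4: properties of $\iota$.}
A map of the form~\eqref{eq:cone} is bi-Lipschitz. Indeed, $\ell$ is a smooth
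embedding, and for $r,r'\ge0$ and $\theta,\theta'\in S^{n-1}$ one has
\[
|r\ell(\theta)-r'\ell(\theta')|^2=(r-r')^2+rr'\,|\ell(\theta)-\ell(\theta')|^2 .
\]
Thus $\iota$ is locally bi-Lipschitz and injective on a compact space, hence
bi-Lipschitz.

Since $n\ge3$, the inclusion $\T^n\setminus\{x_0\}\subset\T^n$ induces an
isomorphism of fundamental groups. Every class has a representative which avoids
$\Gamma$, and therefore one which avoids $V$. On such a loop $\iota=g$.
Consequently the closed form $\iota^*\lambda$ on $\T^n\setminus\{x_0\}$ has zero
periods and is exact. For the same reason $\iota$ and $g$ induce the same
homomorphism of fundamental groups. Since $T^*\T^n$ is aspherical, $\iota$ is
homotopic to $g$, and hence to the zero section. \qed

\section{Construction of H\"older tori}\label{app:holder}

We prove Proposition~\ref{prop:holder}.

\emph{Step 1: reduction to a Pfaff equation.}
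For $x\in\T^n$, $|a|<1$ and $|b|<1$, define $\Xi(x,a,b)=(q,p)$ by
\begin{align*}
q&=(x_1-b\sin x_3,\;x_2+b\cos x_3,\;x_3+a,\;x_4,\ldots,x_n),\\
p&=(\cos x_3,\;\sin x_3,\;b,\;0,\ldots,0).
\end{align*}
The variables $x_3$ and $b$ can be recovered smoothly from $p$, and then the
others from $q$. So $\Xi$ is a smooth embedding. We have
$\Xi(x,0,0)=(x,A(x))$ and $|p-A(q)|\le|a|+|b|$. Since
$p_1\,dq_1+p_2\,dq_2=A-b\,dx_3$, where $A$ is now written in the variable $x$,
\begin{equation}\label{eq:clebsch}
\Xi^*\lambda=A+b\,da .
\end{equation}
We look for $\iota(x)=\Xi(x,a(x),b(x))$, with $a$ and $b$ small and depending
only on $(x_1,x_2,x_3)$.

\emph{Step 2: the iteration.}
Since $1/2<\alpha<4/7$, we can fix an integer $R\ge3$ with
\begin{equation}\label{eq:R}
R^{1-\alpha}\ge2,\qquad R^\alpha\ge16,\qquad R^{2\alpha-1}\ge2,\qquad
152\,R^{7\alpha-4}\le1 .
\end{equation}
For an integer $M\ge R$, to be chosen large, put
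\[
N_k:=MR^k,\qquad\eps_k:=R^{(1-2\alpha)(k-4)},\qquad
\delta_k:=(\eps_k/N_k)^{1/2}=\delta_0R^{-\alpha k}.
\]
Note that $\delta_0\to0$ and $M\delta_0\to\infty$ as $M\to\infty$.

We define trigonometric polynomials $a_k,b_k,f_k$ on $\T^3$, starting from
$a_0=b_0=f_0=0$, and write $e_k:=A+b_k\,da_k-df_k$. Let
$j=j(k)\in\{1,2,3\}$ be congruent to $k$ modulo $3$, and let $c_k$ be the
coefficient of $dx_j$ in $e_k$. We set $a_{k+1}=a_k+a_k'$, $b_{k+1}=b_k+b_k'$
and $f_{k+1}=f_k+f_k'$, where
\begin{gather*}
a_k':=\delta_k\sin(N_kx_j),\qquad
b_k':=-\frac{2c_k}{\delta_kN_k}\cos(N_kx_j),\\
f_k':=b_ka_k'-\frac{c_k}{2N_k}\sin(2N_kx_j).
\end{gather*}
From $b_k'\,da_k'=-c_k(1+\cos(2N_kx_j))\,dx_j$ we get
\begin{equation}\label{eq:error}
e_{k+1}=e_k-c_k\,dx_j+r_k,\qquad
r_k:=b_k'\,da_k-a_k'\,db_k+\frac{\sin(2N_kx_j)}{2N_k}\,dc_k .
\end{equation}

\emph{Step 3: estimates.}
By induction, using $R\ge3$, the polynomials $a_k$, $b_k$ and the coefficients
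of $e_k$ have degree at most $3N_{k-1}$ in each variable. We write $\|\cdot\|$
for the supremum norm of a function, and for the largest supremum norm of the
coefficients of a one-form. We claim that
\begin{equation}\label{eq:claim}
\|c_k\|\le\eps_k,\qquad\|r_k\|\le\eps_{k+3}/4\qquad\text{for all }k\ge0 .
\end{equation}

Assume this for all indices less than $k$. If $k\ge3$, then
by~\eqref{eq:error} the function $c_k$ is the coefficient of $dx_j$ in
$r_{k-3}+r_{k-2}+r_{k-1}$, so $\|c_k\|\le3\eps_k/4$. If $k\le2$, it is the
coefficient of $dx_j$ in $A+\sum_{i<k}r_i$, and $\|A\|\le1\le\eps_k/4$. In both
cases $\|c_k\|\le\eps_k$.

It follows that $\|a_i'\|\le\delta_i$ and $\|b_i'\|\le2\delta_i$ for $i\le k$.
Bernstein's inequality for trigonometric polynomials gives
\[
\|da_k\|,\ \|db_k\|\le6\sum_{i<k}\delta_iN_i\le12R^{\alpha-1}\delta_kN_k,
\qquad\|dc_k\|\le3N_{k-1}\eps_k .
\]
Therefore, by~\eqref{eq:R},
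\[
\|r_k\|\le36R^{\alpha-1}\eps_k+\frac{3}{2R}\,\eps_k\le38R^{\alpha-1}\eps_k
\le\frac14R^{3-6\alpha}\eps_k=\frac{\eps_{k+3}}4 .
\]
This proves~\eqref{eq:claim}.

\emph{Step 4: the limit.}
For $k\ge3$ we have $\|e_k\|\le\|r_{k-3}\|+\|r_{k-2}\|+\|r_{k-1}\|$, so
$e_k\to0$ uniformly. The sequences $a_k,b_k,f_k$ converge uniformly to functions
$a,b,f$, and $\|a_k\|+\|b_k\|\le6\delta_0$. The increments $a_k',b_k'$ have size
$O(R^{-\alpha k})$ and gradient $O(R^{(1-\alpha)k})$. Splitting their sums at the
index where $R^{-k}$ is comparable to $|x-x'|$ shows that $a_k$ and $b_k$ are
bounded in $C^\alpha$.

Take $M$ so large that $6\delta_0<\rho$. The smooth maps
$\iota_k(x):=\Xi(x,a_k(x),b_k(x))$ are bounded in $C^\alpha$ and converge
uniformly to $\iota(x):=\Xi(x,a(x),b(x))\in U_\rho$. By~\eqref{eq:clebsch},
$\iota_k^*\lambda=df_k+e_k$. We integrate this identity over a segment and use
the continuity of the Young integral. Thus $\iota$ satisfies the identity in
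Definition~\ref{def:exact} with the primitive $f$. Since $\Xi$ is a smooth
embedding, $\iota$ is injective and has a Lipschitz inverse. The embeddings
$\Xi(x,\tau a(x),\tau b(x))$ and $(x,\tau A(x))$, $\tau\in[0,1]$, join it to the
zero section.

\emph{Step 5: the image is not a graph.}
We have $j(0)=3$ and $c_0=0$, so $a_1=\delta_0\sin(Mx_3)$ and $b_1=0$.
By~\eqref{eq:R},
\[
\|a-\delta_0\sin(Mx_3)\|,\ \|b\|\le2\sum_{k\ge1}\delta_k\le\delta_0/4 .
\]
Take $M$ so large that also $5\pi/(2M)\le\delta_0/4$. Put
$x_4=\ldots=x_n=0$ and consider the two disjoint boxes
\[
|x_1|\le\delta_0,\qquad|x_2|\le\delta_0,\qquad|Mx_3-2\pi\nu|\le\pi/2,
\qquad\nu\in\{0,1\}.
\]
For $j=1,2,3$, the component $q_j$ of $\iota$ is negative on the face of each
box where $x_j$ is minimal, and positive on the opposite face. By the
Poincar\'e--Miranda theorem each box contains a point with $q=0$. Since $\iota$
is injective, its image meets the fiber over $0$ at least twice. \qed

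\begin{thebibliography}{99}

\bibitem{aos} L.~Amorim, Y.-G.~Oh and J.~Oliveira dos Santos,
\emph{Exact Lagrangian submanifolds, Lagrangian spectral invariants and
Aubry--Mather theory}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018).

\bibitem{arnaud} M.-C.~Arnaud, \emph{On a theorem due to Birkhoff},
Geom. Funct. Anal. \textbf{20} (2010).

\bibitem{av} M.-C.~Arnaud and A.~Venturelli, \emph{A multidimensional Birkhoff
theorem for time-dependent Tonelli Hamiltonians},
Calc. Var. Partial Differential Equations \textbf{56} (2017).

\bibitem{bs} P.~Bernard and J.~Oliveira dos Santos, \emph{A geometric definition
of the Ma\~n\'e--Mather set and a theorem of Marie-Claude Arnaud},
Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012).

\bibitem{bp} M.~Bialy and L.~Polterovich, \emph{Hamiltonian systems, Lagrangian
tori and Birkhoff's theorem}, Math. Ann. \textbf{292} (1992).

\bibitem{birkhoff} G.~D.~Birkhoff, \emph{Surface transformations and their
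dynamical applications}, Acta Math. \textbf{43} (1922).

\bibitem{ce} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and
back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{eems} T.~Ekholm, Y.~Eliashberg, E.~Murphy and I.~Smith,
\emph{Constructing exact Lagrangian immersions with few double points},
Geom. Funct. Anal. \textbf{23} (2013).

\bibitem{emi} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the
$h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{em} Y.~Eliashberg and E.~Murphy, \emph{Lagrangian caps},
Geom. Funct. Anal. \textbf{23} (2013).

\bibitem{gromov85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem{gromov86} M.~Gromov, \emph{Partial differential relations},
Springer, 1986.

\bibitem{herman83} M.~R.~Herman, \emph{Sur les courbes invariantes par les
diff\'eomorphismes de l'anneau, vol.~1}, Ast\'erisque \textbf{103--104} (1983).

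\bibitem{herman89} M.~R.~Herman, \emph{In\'egalit\'es ``a priori'' pour des tores
lagrangiens invariants par des diff\'eomorphismes symplectiques},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{70} (1989).

\bibitem{murphy} E.~Murphy, \emph{Loose Legendrian embeddings in high
dimensional contact manifolds}, arXiv:1201.2245.

\bibitem{nash} J.~Nash, \emph{$C^1$ isometric imbeddings},
Ann. of Math. \textbf{60} (1954).

\bibitem{pps} G.~P.~Paternain, L.~Polterovich and K.~F.~Siburg,
\emph{Boundary rigidity for Lagrangian submanifolds, non-removable
intersections, and Aubry--Mather theory}, Mosc. Math. J. \textbf{3} (2003).

\bibitem{schikorra} A.~Schikorra, \emph{H\"older maps under Pfaffian
constraints}, arXiv:2607.03667.

\bibitem{wy} S.~Wenger and R.~Young, \emph{Constructing H\"older maps to Carnot
groups}, arXiv:1810.02700.

\bibitem{young} L.~C.~Young, \emph{An inequality of the H\"older type, connected
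with Stieltjes integration}, Acta Math. \textbf{67} (1936).

\end{thebibliography}

\end{document}
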